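\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}
\newcommand{\wh}{\widehat}
\newcommand{\elem}{\varepsilon}
\newcommand{\del}{\!\setminus\!}
\newcommand{\con}{/}

\begin{document}
\sloppy

\title[Excluding a long line]{The Densest Matroids with No Long Line as a Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell \ge 2$ be an integer and let $q$ be the largest prime power not exceeding $\ell$. Confirming a conjecture of Kung, Geelen and Nelson showed that a simple rank-$r$ matroid with no $U_{2,\ell+2}$-minor has at most $\frac{q^r-1}{q-1}$ elements, provided that $r$ is sufficiently large in terms of $\ell$.

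We prove this bound for all $\ell$ and all $r \ge 5$, and also for $r = 4$ when $\ell \ge 3300$. In each case only the projective geometry $\PG(r-1,q)$ attains it. This leaves finitely many pairs $(\ell,r)$ with $r \ge 4$; for $r = 3$, the bound would imply that every finite projective plane has prime power order.
\end{abstract}


\maketitle

\section{Introduction}

For an integer $\ell \ge 2$, let $\cU(\ell)$ be the class of matroids with no $U_{2,\ell+2}$-minor. The \emph{growth rate function} $h_{\cM}$ of a minor-closed class $\cM$ assigns to each $n$ the largest number of points in a member of $\cM$ with rank at most $n$. This function is finite exactly when $\cM$ is contained in some $\cU(\ell)$, by the following theorem of Kung \cite{kung}.

\begin{theorem}\label{kung}
If $\ell \ge 2$ and $M \in \cU(\ell)$ is simple, then $|M| \le \frac{\ell^{r(M)}-1}{\ell-1}$.
\end{theorem}

Projective geometries attain this bound when $\ell$ is a prime power. For other $\ell$, Kung conjectured that the correct bound is obtained by replacing $\ell$ with the largest prime power $q \le \ell$ (see \cite{kung,gkw}). Bonin \cite{bonin} proved that $h_{\cU(\ell)}(n) < \ell^{n-1}$ for such $\ell$ and all $n \ge 4$, and Bonin and Kung \cite{bk} settled the case $\ell = 6$ for all $n \ge 4$.

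Geelen and Nelson \cite{gnline} proved the conjectured bound for all sufficiently large $n$. Their proof goes through a theorem of Geelen and Kabell \cite{gk}, and the rank that it requires tends to infinity with $\ell$. They later found the eventual form of every exponential growth rate function \cite{gndensest}, and showed that for many classes, including $\cU(\ell)$, one can compute a rank beyond which this form is correct. That computation uses bounds from the density Hales--Jewett theorem.

Our main result is that, for $\cU(\ell)$, rank five is always enough, and rank four is enough for all but finitely many $\ell$.

\begin{theorem}\label{main}
Let $\ell \ge 2$ be an integer and let $q$ be the largest prime power with $q \le \ell$. If $n \ge 5$, or if $n = 4$ and $\ell \ge 3300$, then
\[h_{\cU(\ell)}(n) = \tfrac{q^n-1}{q-1}.\]
Moreover, every simple rank-$n$ matroid in $\cU(\ell)$ with this many elements is isomorphic to $\PG(n-1,q)$.
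\end{theorem}

Rank three is a problem of a different kind. A projective plane of order $\ell$ belongs to $\cU(\ell)$, so the formula for $n = 3$ would imply the prime power conjecture for projective planes. The uniqueness statement is false for $n = 3$, as non-Desarguesian planes exist.

Both parts of Theorem~\ref{main} come from results that find a finite field in a dense matroid of small rank. The first applies far below the bound of roughly $\ell^4$ given by Theorem~\ref{kung}.

\begin{theorem}\label{planes}
Let $\ell \ge 2$ and let $M \in \cU(\ell)$ be a simple rank-$5$ matroid with $|M| \ge 11\ell^3$. Then every plane of $M$ with at least $2\ell+2$ points is representable over a field of order at most $\ell$.
\end{theorem}

The order of magnitude $\ell^3$ is best possible, as one sees by gluing a non-Desarguesian plane of prime power order $\ell$ to $\PG(3,\ell)$ along a line. In rank four we need much higher density.

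\begin{theorem}\label{rankfour}
Let $\ell \ge 3300$ and let $M \in \cU(\ell)$ be a simple rank-$4$ matroid with $|M| \ge 0.977\ell^3$. Then there is a prime power $m \le \ell$ such that $|M| \le \frac{m^4-1}{m-1}$, with equality only if $M \cong \PG(3,m)$.
\end{theorem}

The proofs are elementary. To prove Theorem~\ref{planes}, we show by counting that any two coplanar lines can be made to meet by contracting a single element, and that most elements will do. This lets us complete a plane by ideal points and verify Desargues' theorem in the completion. Ideal points are the classical tool for embedding locally projective geometries; see Kantor \cite{kantor} and, for the additional difficulties in rank four, Kahn \cite{kahn} and Frank \cite{frank}. Here the counting argument replaces the assumption of local projectivity. To prove Theorem~\ref{rankfour}, we construct partially defined versions of the dilatations of affine geometry \cite{artin} and assemble them into a group, in the spirit of Weil's theorem on group chunks \cite{weil}.

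We have not settled the case where $n = 4$ and $\ell$ is an integer between $10$ and $3299$ that is not a prime power. We expect no exceptions.

\begin{conjecture}\label{remaining}
Theorem~\ref{main} holds with $n = 4$ for every $\ell \ge 2$.
\end{conjecture}

\section{Preliminaries}

Our terminology follows Oxley \cite{oxley}. The numbers of elements and of points of $M$ are denoted by $|M|$ and $\elem(M)$. \emph{Lines} and \emph{planes} are flats of rank $2$ and $3$, and two lines are \emph{coplanar} if their union has rank at most $3$. We abbreviate $X \cup \{e\}$ to $X+e$ and $\cl(\{x,y,\dotsc\})$ to $\cl(x,y,\dotsc)$; closures and ranks without a subscript are taken in $M$. Let
\[\theta_r(x) = 1 + x + \dotsb + x^{r-1}.\]

We use two facts from the foundations of projective geometry. First, a finite projective plane satisfying Desargues' theorem is isomorphic to $\PG(2,m)$ for a prime power $m$ (see \cite{artin}). Second, a simple matroid of rank at least $4$, in which all lines have at least three points and any two coplanar lines meet, is a projective geometry over a finite field (see \cite[Section 6.1]{oxley}). The second fact will handle all cases of equality, by way of the next lemma.

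\begin{lemma}\label{recognise}
Let $m \ge 2$ and let $M$ be a simple matroid of rank $r \ge 4$. If every line of $M$ has at least $m+1$ points and $|M| \le \theta_r(m)$, then $M \cong \PG(r-1,m)$.
\end{lemma}
\begin{proof}
If $F$ is a flat and $x \notin F$, then the lines joining $x$ to the points of $F$ are distinct, so $|\cl(F+x)| \ge m|F|+1$. Applying this along a maximal chain of flats through $F$ and $\cl(F+x)$, we see that equality always holds. Thus every line $F$ has $m+1$ points, and every line through $x$ in the plane $\cl(F+x)$ meets $F$. The result follows.
\end{proof}

The next three theorems are due to de Bruijn and Erd\H{o}s \cite{dbe} (stated in dual form), to Loomis and Whitney \cite{lw}, and to Bonin and Kung \cite{bk}. The last is needed only for the case $\ell = 6$ of Theorem~\ref{main}.

\begin{theorem}\label{dbe}
If $t$ distinct lines of a projective plane have no common point, then at least $t$ points lie on two or more of them.
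\end{theorem}

\begin{theorem}\label{lw}
Let $S$ be a finite set of $k$-tuples, where $k \ge 2$, and let $S_i$ be the set of tuples obtained from those in $S$ by omitting the $i$th coordinate. Then $|S|^{k-1} \le |S_1| \dotsm |S_k|$.
\end{theorem}

\begin{theorem}\label{six}
If $M \in \cU(6)$ is simple and has rank $r \ge 4$, then $|M| \le \theta_r(5)$, with equality only if $M \cong \PG(r-1,5)$.
\end{theorem}

Finally, we need to know that $q$ is close to $\ell$.

\begin{lemma}\label{primes}
Let $\ell \ge 10$ be an integer and let $q$ be the largest prime power with $q \le \ell$. Then
\begin{enumerate}
\item\label{p1} $q \ge \tfrac{6}{7}\ell$,
\item\label{p2} $q^4 > \theta_4(\ell) + \tfrac{10\ell^4}{\ell+9}$, and
\item\label{p3} if $\ell \ge 3300$, then $q^3 > 0.977\ell^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Breusch \cite{breusch} showed that there is a prime between $x$ and $\tfrac98 x$ for all $x \ge 48$. This gives (\ref{p1}) for $\ell \ge 54$. For smaller $\ell$ it follows from the list of prime powers
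\[9,11,13,16,17,19,23,25,27,29,31,32,37,41,43,47,49,53.\]

For (\ref{p2}) it suffices that $(q/\ell)^4 > \tfrac{1}{\ell-1} + \tfrac{10}{\ell+9}$. If $\ell \le 12$, then the left side is at least $0.9^4 > 0.65$ and the right side is less than $0.64$. If $\ell \ge 13$, then the left side is at least $(6/7)^4 > 0.539$ and the right side is less than $0.538$.

Dusart \cite{dusart} showed that for all $x \ge 3275$ there is a prime $p$ with $x < p \le x\left(1 + \tfrac{1}{2\ln^2 x}\right)$. Since $2\ln^2 3275 > 131$, we can take $x = \tfrac{131}{132}\ell$ to get $q > \tfrac{131}{132}\ell$ for $\ell \ge 3300$. This gives (\ref{p3}).
\end{proof}

\section{Fibres}

In this section we prove the two counting lemmas on which our arguments rest. If $F$ is a flat of a simple matroid $M$, then a \emph{fibre over $F$} is a set of the form $\cl(F+x)-F$ with $x \notin F$. The fibres over $F$ are the parallel classes of $M \con F$. In particular, the only fibre over a hyperplane is the complementary cocircuit. The first lemma is the usual proof of Theorem~\ref{kung}, and we use it freely.

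\begin{lemma}\label{fibres}
Let $M \in \cU(\ell)$ be simple and let $F' \subseteq F$ be flats of $M$. Then each fibre over $F$ is the union of at most $\ell^{r(F)-r(F')}$ fibres over $F'$. In particular, it has at most $\ell^{r(F)}$ elements.
\end{lemma}
\begin{proof}
By induction we may assume that $r(F) = r(F')+1$. If $W$ is a fibre over $F$, then $(M|(F \cup W)) \con F'$ has rank $2$. It therefore has at most $\ell+1$ parallel classes, one of which is $F-F'$. The last statement is the case $F' = \varnothing$.
\end{proof}

Let $L_1$ and $L_2$ be distinct coplanar lines, and let $W$ be a set disjoint from the plane that they span. The \emph{cells} of $W$ with respect to $L_1,L_2$ are the sets
\[W \cap \cl(L_1+z) \cap \cl(L_2+z) \qquad (z \in W).\]
They partition $W$, two elements being in the same cell exactly when they share a fibre over $L_1$ and a fibre over $L_2$. An element of $W$ is \emph{isolated} if it is alone in its cell. If $z$ is not isolated, then $\cl(L_1+z) \cap \cl(L_2+z)$ is a line through $z$, and so the lines spanned by $L_1$ and $L_2$ in $M \con z$ have a common point.

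\begin{lemma}\label{cells}
Let $M \in \cU(\ell)$ be simple, let $L_1$ and $L_2$ be distinct coplanar lines contained in a rank-$k$ flat $F$, and let $W$ be a subset of a fibre over $F$. Then at most $\frac{\ell^k - |W|}{\ell-1}$ elements of $W$ are isolated with respect to $L_1,L_2$. In particular, if $|W| > \frac{10\ell^k}{\ell+9}$, then fewer than $\frac{1}{10}|W|$ are isolated.
\end{lemma}
\begin{proof}
Let $Q = \cl(L_1 \cup L_2)$. The set $W$ meets at most $\ell^{k-3}$ fibres over $Q$. Each of these contains at most $\ell$ fibres over $L_1$ and at most $\ell$ over $L_2$, so there are at most $\ell^{k-1}$ cells.

Let $a \in L_1-L_2$. For each $z \in W$ we have $\cl(L_2+z) \cap Q = L_2$, so no two elements of a cell are collinear with $a$. A cell lies in one fibre over $L_1$, which contains at most $\ell$ fibres over $\{a\}$; hence each cell has at most $\ell$ elements. If $s$ elements are isolated, then $|W| \le s + \ell(\ell^{k-1}-s)$, and both statements follow.
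\end{proof}

\section{Completing a Plane}

We now prove a stronger form of Theorem~\ref{planes}. It implies that theorem because $\theta_4(\ell) + \frac{10\ell^4}{\ell+9} < 11\ell^3$, and because $M|P$ is a restriction of each of the matroids $M_z$ below.

\begin{lemma}\label{complete}
Let $\ell \ge 2$, let $M \in \cU(\ell)$ be a simple rank-$5$ matroid with $|M| > \theta_4(\ell) + \frac{10\ell^4}{\ell+9}$, and let $P$ be a plane of $M$ with $|P| \ge 2\ell+2$. Then there is a prime power $m \le \ell$ such that, for each $z \in E(M)-P$, the matroid $M_z = (M|\cl(P+z)) \con z$ is $\GF(m)$-representable. Moreover, each fibre $W$ over $P$ has an element $z$ for which
\[\theta_3(m) - \elem(M_z) \le (\theta_3(m) - |P|)\,\frac{\ell^3-|W|}{(\ell-1)|W|}.\]
\end{lemma}
\begin{proof}
By Theorem~\ref{kung}, every cocircuit of $M$ has more than $\frac{10\ell^4}{\ell+9}$ elements.

Call a line $K$ of $M$ a \emph{transversal} if $r(P \cup K) = 4$. Its \emph{direction} $d(K)$ is the set of lines of $M|P$ that are coplanar with $K$. For $z \notin P$, the points of the rank-$3$ matroid $M_z$ are the sets $K - \{z\}$, where $K$ is a transversal through $z$. A line $L$ of $M|P$ spans this point in $M_z$ if and only if $L \in d(K)$. We say that $z$ \emph{sees} the directions of the transversals through it. Let $V$ be the set of all directions, and let $V_z$ be the set of those that $z$ sees.

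\begin{claim}\label{directions}
Every direction contains at least two lines, and any two distinct lines of $M|P$ belong to exactly one direction.
\end{claim}
\begin{proof}[Proof of claim:]
Let $K$ be a transversal and let $z \in K-P$. The point $K-\{z\}$ is on at most $\ell+1$ lines of $M_z$. These cover $P$, and each meets $P$ in a member of $d(K)$ or in at most one element. If $|d(K)| \le 1$, then $|P| \le (\ell+1)+\ell$, a contradiction.

Let $L_1,L_2$ be distinct lines of $M|P$, and let $H$ be any hyperplane containing $P$. By Lemma~\ref{cells}, some $z \in E(M)-H$ is not isolated with respect to $L_1,L_2$. So $\cl(L_1+z) \cap \cl(L_2+z)$ is a transversal, not contained in $H$, whose direction contains $L_1$ and $L_2$.

Now let $K$ and $K'$ be transversals with $L_1,L_2 \in d(K) \cap d(K')$, and let $z \in K-P$ and $z' \in K'-P$. Suppose that $z$ and $z'$ are in different fibres over $P$. Then $M_z$ and $M_{z'}$ are both restrictions of $R = M \con \{z,z'\}$. The sets $K-\{z\}$ and $K'-\{z'\}$ lie on both of the distinct lines $\cl_R(L_1)$ and $\cl_R(L_2)$, so they span the same point of $R$. Therefore $d(K) = d(K')$. If instead $z$ and $z'$ are in the same fibre, then we reach the same conclusion by comparing each of $K$ and $K'$ with the transversal found above for $H = \cl(P+z)$.
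\end{proof}

Since two lines of $M_z$ share at most one point, distinct transversals through $z$ have distinct directions. Labelling the points of $M_z$ by their directions thus gives a copy $G_z$ of $\si(M_z)$ with ground set $V_z$.

Let $\Omega$ be a largest fibre over $P$, let $X$ be the hyperplane $P \cup \Omega$, and let $\Omega^* = E(M)-X$. The cocircuit $\Omega^*$ is a union of at most $\ell$ fibres over $P$, so $|\Omega| > \frac{10\ell^3}{\ell+9}$. By \ref{directions}, an element that does not see a direction $u$ is isolated with respect to any two lines in $u$. Lemma~\ref{cells} therefore gives the following.

\begin{claim}\label{visible}
If $W$ is either $\Omega$ or a cocircuit disjoint from $P$, then each direction is seen by more than $\frac{9}{10}|W|$ elements of $W$.
\end{claim}

Next we show that the matroids $G_z$ fit together.

\begin{claim}
There is a simple rank-$3$ matroid $G$ on $V$ such that $G|V_z = G_z$ for all $z \notin P$.
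\end{claim}
\begin{proof}[Proof of claim:]
Suppose that $z$ and $z'$ both see three given directions. If $z$ and $z'$ are in different fibres over $P$ then, as in the proof of \ref{directions}, points of $M_z$ and $M_{z'}$ with the same direction are parallel in $M \con \{z,z'\}$. So the three directions form a triangle of $G_z$ if and only if they form a triangle of $G_{z'}$. This also holds if $z$ and $z'$ are in the same fibre, because by \ref{visible} some element of another fibre sees all three.

Call a triple of directions collinear if it is a triangle of some $G_z$. Any four directions lie in a common set $V_z$. Hence, if two collinear triples share two elements, then every triple in their union is collinear. The collinear triples are therefore the triangles of the required matroid.
\end{proof}

For $z \in \Omega^*$, let $N_z$ be a simplification of $M \con z$ whose ground set contains $X$. So $N_z$ has rank $4$ and $N_z|X = M|X$. We identify the plane of $N_z$ spanned by $P$ with $V_z$, so that $N_z|V_z = G|V_z$.

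\begin{claim}\label{pierce}
Let $z \in \Omega^*$ and $N = N_z$. If $K \subseteq X$ is a transversal, then $\cl_N(K) \cap V_z = \{d(K)\} \cap V_z$.
\end{claim}
\begin{proof}[Proof of claim:]
Let $L_1,L_2 \in d(K)$ be distinct. The two planes $\cl_N(K \cup L_i)$ meet $V_z$ in the lines $\cl_N(L_i)$, and meet each other in $\cl_N(K)$. So $\cl_N(K) \cap V_z = \cl_N(L_1) \cap \cl_N(L_2)$, which is the set of directions in $V_z$ that contain $L_1$ and $L_2$. Now apply \ref{directions}.
\end{proof}

\begin{claim}
$G$ is a projective plane.
\end{claim}
\begin{proof}[Proof of claim:]
Consider distinct lines $\cl_G(u_1,v_1)$ and $\cl_G(u_2,v_2)$ of $G$. Choose $z \in \Omega^*$ that sees $u_1,v_1,u_2,v_2$, and let $N = N_z$ and $J_i = \cl_N(u_i,v_i)$. In $N$, the set $\Omega$ is contained in the fibre over the plane $V_z$. By \ref{visible}, and by Lemma~\ref{cells} applied in $N$, some $x \in \Omega$ sees $u_1,v_1,u_2,v_2$ and is not isolated in $\Omega$ with respect to $J_1,J_2$. Let $y \in \Omega-\{x\}$ lie in both planes $\cl_N(J_i+x)$.

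Let $K_i$ and $K_i'$ be the transversals through $x$ with directions $u_i$ and $v_i$. By \ref{pierce} we have $\cl_N(K_i \cup K_i') = \cl_N(J_i+x)$. As $N|X = M|X$, it follows that $y \in \cl_M(K_i \cup K_i')$. So the direction of $\cl_M(x,y)$ is spanned in $G_x$ by $\{u_i,v_i\}$ for both values of $i$.

Thus any two lines of $G$ meet, and $G$ is either a projective plane or the union of a line and a point. The latter is impossible, since $G$ has an $(M|P)$-restriction and $|P| > \ell+2$.
\end{proof}

\begin{claim}
$G$ satisfies Desargues' theorem.
\end{claim}
\begin{proof}[Proof of claim:]
For $i \in \{1,2,3\}$, let $\{o,a_i,b_i\}$ be triangles of $G$ that span three distinct lines. For $i<j$, let $c_{ij}$ be the common point of $\cl_G(a_i,a_j)$ and $\cl_G(b_i,b_j)$. We must show that $c_{12},c_{13},c_{23}$ lie on a line.

Partition $\Omega$ into cells with respect to two lines in $o$, and let $\pi$ be a permutation of $\Omega$ whose cycles are these cells. Consider the following ten conditions on $x \in \Omega$: that $x$ sees each $a_i$ and each $c_{ij}$, that $\pi(x)$ sees each $b_i$, and that $\pi(x) \ne x$. Each fails for fewer than $\frac{1}{10}|\Omega|$ elements, so some $x$ satisfies them all. Let $y = \pi(x)$; then $\cl_M(x,y)$ has direction $o$.

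Let $A_i$ be the transversal through $x$ with direction $a_i$, and let $B_i$ be the transversal through $y$ with direction $b_i$. These are distinct lines contained in $X$. They are also coplanar: if $z \in \Omega^*$ sees $o,a_i,b_i$, then by \ref{pierce} the plane of $N_z$ spanned by $\{x,o,a_i,b_i\}$ contains $y$, $A_i$ and $B_i$.

By \ref{visible} and Lemma~\ref{cells}, we can now choose $z \in \Omega^*$ to satisfy nine conditions: $z$ sees each $b_i$ and each $c_{ij}$, and $z$ is not isolated with respect to any of the three pairs $A_i,B_i$. Let $N = N_z$. The lines $\cl_N(A_i)$ and $\cl_N(B_i)$ meet in a point $t_i$. Since $a_i \ne b_i$, we have $t_i \notin V_z$ by \ref{pierce}.

Let $i < j$. The lines $\cl_N(A_i)$ and $\cl_N(A_j)$ meet only in $x$, while $\cl_N(B_i)$ and $\cl_N(B_j)$ meet only in $y$, so $t_i \ne t_j$. Consider the planes $Q = \cl_N(A_i \cup A_j)$ and $Q' = \cl_N(B_i \cup B_j)$. As $\{o,a_i,a_j\}$ is independent in $G_x$, we have $y \in Q'-Q$. Therefore $Q \cap Q' = \cl_N(t_i,t_j)$. The transversal through $x$ with direction $c_{ij}$ is contained in $\cl_M(A_i \cup A_j)$, so $c_{ij} \in Q$ by \ref{pierce}. Also by \ref{pierce}, we have $c_{ij} \in \cl_N(b_i,b_j) \subseteq Q'$. Hence $c_{ij} \in \cl_N(t_i,t_j)$.

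So all three points $c_{ij}$ lie in $V_z \cap \cl_N(t_1,t_2,t_3)$. This flat has rank at most $2$, because $t_1 \notin V_z$.
\end{proof}

Thus $G \cong \PG(2,m)$ for a prime power $m$, and each $M_z$ is $\GF(m)$-representable.

Suppose that $m > \ell$. By \ref{visible} and averaging, some $z \in \Omega$ satisfies $|V-V_z| < \frac{1}{10}\theta_3(m)$. Each point of $V_z$ is on at most $\ell+1$ lines of $G_z$, so it is on a line of $G$ containing no other point of $V_z$. Choose such a line for each of $m$ points of $V_z$. Together these lines contain at least $m + (m-1) + \dotsb + 1 > \frac{1}{10}\theta_3(m)$ points of $V-V_z$, a contradiction. So $m \le \ell$.

Finally, let $W$ be any fibre over $P$. For each $p \in P$, the lines of $M|P$ through $p$ form a direction that every element of $W$ sees. By Lemma~\ref{cells}, each of the other $\theta_3(m)-|P|$ directions is seen by all but at most $\frac{\ell^3-|W|}{\ell-1}$ elements of $W$. The last assertion of the lemma follows by averaging over $W$.
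\end{proof}

\section{Rank Five and Above}

Throughout this section, $\ell \ge 10$ is an integer and $q$ is the largest prime power with $q \le \ell$. By Lemma~\ref{primes}(\ref{p2}), we can apply Lemma~\ref{complete} to any simple rank-$5$ matroid in $\cU(\ell)$ with at least $q^4$ elements.

\subsection{Long Lines}

Call a line \emph{long} if it has at least $q+2$ points. Lemma~\ref{complete} excludes long lines from dense matroids of rank five, and Theorem~\ref{lw} carries this to higher rank with no loss.

\begin{lemma}\label{nolong}
If $M \in \cU(\ell)$ is a simple matroid of rank $r \ge 5$ that has a cocircuit with at least $q^{r-1}$ elements, then $M$ has no long line.
\end{lemma}
\begin{proof}
Suppose that $r = 5$, and let $L$ be a line. A cocircuit disjoint from $L$ has more than $\frac{10\ell^4}{\ell+9}$ elements, and is a union of at most $\ell^2$ fibres over $L$. One of these has more than $\frac{10\ell^2}{\ell+9} \ge 2\ell$ elements, so $L$ is in a plane with at least $2\ell+2$ points. By Lemma~\ref{complete} this plane is representable over a field of order at most $q$, so $L$ is not long.

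Now let $r \ge 6$ and argue by induction. Let $\Omega$ be the given cocircuit and let $B$ be a basis of the hyperplane $H = E(M)-\Omega$. For $b \in B$, let $n_b$ be the number of fibres over $\{b\}$ in $\Omega$. Assign to each $x \in \Omega$ the tuple of hyperplanes
\[\bigl(\cl((B-\{b\})+x)\colon b \in B\bigr).\]
These hyperplanes intersect in $\{x\}$, since $B+x$ is a basis, so distinct elements receive distinct tuples. The coordinates other than the one indexed by $b$ depend only on the line $\cl(b,x)$. Theorem~\ref{lw} therefore gives
\[\prod_{b \in B} n_b \ge |\Omega|^{r-2} \ge q^{(r-1)(r-2)},\]
so the set $B' = \{b \in B\colon n_b \ge q^{r-2}\}$ is nonempty.

For $b \in B'$, the matroid $\si(M \con b)$ has a cocircuit with $n_b$ elements, and so has no long line. Thus every long line of $M$ contains $B'$. If $b \in B-B'$, then $|\Omega| > qn_b$, so some line through $b$ has more than $q$ elements in $\Omega$. This is a long line meeting $H$ only in $b$, which is impossible. Hence $B' = B$. No line contains $B$, so no line is long.
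\end{proof}

\subsection{Counting Points}

To bound the number of points in rank five, we will contract a line and obtain an extension of a nearly complete projective plane. The next lemma controls such extensions; for the case $Z = \varnothing$, see \cite[Lemma 2.2]{gnline}.

\begin{lemma}\label{extension}
Let $G \cong \PG(2,m)$, where $m > \ell/2$, and let $Z \subseteq E(G)$ satisfy $|Z| < m$. If $R \in \cU(\ell)$ has rank $3$ and has $G \del Z$ as a restriction, then $\elem(R) \le \theta_3(m)$.
\end{lemma}
\begin{proof}
We may assume that $R$ is simple. Let $S = E(G)-Z$, so $|S| \ge m^2+2$, and let $e \in E(R)-S$. The lines of $R$ through $e$ partition $S$ into at most $\ell+1 \le 2m$ parts. Each part with two or more elements has the form $L-Z$ for a line $L$ of $G$. Let $\cL_e$ be the set of these lines, and let $t = |\cL_e|$.

If $t \le 1$, then $|S| \le (m+1)+(2m-1) < m^2+2$, so $t \ge 2$. Any two lines in $\cL_e$ meet in a point of $Z$, so each part has at most $m$ elements. Thus $m^2+2 \le tm + (2m-t)$, which gives $t \ge m > |Z|$. By Theorem~\ref{dbe}, the lines in $\cL_e$ have a common point $\varphi(e) \in Z$.

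If $\varphi(e) = \varphi(e')$, then $|\cL_e \cap \cL_{e'}| \ge m-1 \ge 2$. So two distinct lines of $R$ contain both $e$ and $e'$, and $e = e'$. Therefore $|R| \le |S|+|Z| = \theta_3(m)$.
\end{proof}

\begin{lemma}\label{rankfive}
If $M \in \cU(\ell)$ is a simple rank-$5$ matroid with $|M| \ge \theta_5(q)$, then $M \cong \PG(4,q)$.
\end{lemma}
\begin{proof}
Call a line $F$ of $M$ \emph{good} if $\elem(M \con F) \le \theta_3(q)$.

\begin{claim}
$M$ has a good line.
\end{claim}
\begin{proof}[Proof of claim:]
By Lemma~\ref{primes}(\ref{p1}) we have $|M| > 0.53\,\theta_5(\ell)$. At most $\theta_3(\ell)$ planes contain a given line, so some plane $P$ satisfies $|P| \ge \frac12\ell^2 \ge 2\ell+2$. Some fibre $W$ over $P$ satisfies
\[|W| \ge \tfrac{|M|-\theta_3(\ell)}{\ell+1} \ge 0.53\ell^3 - (\ell+1) \ge \tfrac12\ell^3.\]
Let $m \le q$ and $z \in W$ be given by Lemma~\ref{complete}. Since $\theta_3(m) \ge |P| \ge \frac12\ell^2$, we have $m > \ell/2 \ge 5$, and so
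\[\theta_3(m)-\elem(M_z) \le \frac{\theta_3(m)-\frac12\ell^2}{\ell-1} \le \frac{\frac12m^2+m+1}{m-1} < m.\]
Let $z' \notin \cl(P+z)$. Then $M_z$ is a restriction of $M \con \{z,z'\}$, so $\cl(z,z')$ is good by Lemma~\ref{extension}.
\end{proof}

The first paragraph of the proof of Lemma~\ref{nolong} uses only that $|M| \ge q^4$, so $M$ has no long line. By Lemma~\ref{complete}, each plane of $M$ either has at most $2\ell+1 \le q^2$ points or is representable over a field of order at most $q$. Hence every fibre over a line has at most $q^2$ elements. For a good line $F$, we obtain
\[\theta_5(q) \le |M| \le |F| + q^2\elem(M \con F) \le (q+1) + q^2\theta_3(q) = \theta_5(q).\]
So $|M| = \theta_5(q)$ and $|F| = q+1$. Moreover, every plane containing $F$ has $\theta_3(q)$ points, and is thus isomorphic to $\PG(2,q)$.

Any line $F'$ skew to $F$ is skew to one of these planes, so $M \con F'$ has a $\PG(2,q)$-restriction, and $F'$ is good by Lemma~\ref{extension}. Now let $F''$ be an arbitrary line. As $|M| > 2\theta_3(\ell)$, we can choose $e \notin F \cup F''$ and $f \notin \cl(F+e) \cup \cl(F''+e)$. The line $\cl(e,f)$ is skew to both $F$ and $F''$, so $F''$ is good. Therefore every line has $q+1$ points, and Lemma~\ref{recognise} applies.
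\end{proof}

\section{Rank Four}

In this section we prove Theorem~\ref{rankfour}. Fix $\ell \ge 3300$ and a simple rank-$4$ matroid $M \in \cU(\ell)$ with $|M| \ge 0.977\ell^3$. Let $A$ be a largest plane of $M$, let $\Omega = E(M)-A$, and let $\Delta = \theta_3(\ell)-|A|$. We will embed $\Omega$ in an elementary abelian group, with $A$ playing the part of the plane at infinity.

Since $|A| \ge |M|/(\ell+1)$ and $\theta_3(\ell) < 1.0004\ell^2 < 0.001\ell^3$, we have
\[\Delta \le 0.024\ell^2 \quad\text{and}\quad 0.976\ell^3 \le |\Omega| \le \ell^3.\]
For distinct $x,y \in \Omega$, let $d(x,y) = \cl(x,y) \cap A$. This set has at most one element, and we call $x$ and $y$ \emph{adjacent} if it is nonempty. At most $\Delta$ lines through $x$ miss $A$, so $x$ is adjacent to all but at most $\ell\Delta \le 0.024\ell^3$ of the other elements of $\Omega$. In particular, $x$ has at least $0.95\ell^3$ neighbours. As every plane has fewer than $0.001\ell^3$ elements, we also get the following.

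\begin{lemma}\label{generic}
If $x,y \in \Omega$ are distinct, and $D \subseteq \Omega$ satisfies $|D| \ge 0.05\ell^3$, then there exist $w_1,w_2 \in D$, each adjacent to both $x$ and $y$, such that $\{x,y,w_1,w_2\}$ is a basis of $M$.
\end{lemma}

\subsection{Dilatations}

Two ordered pairs $(x,x')$ and $(y,y')$ in $\Omega^2$ are \emph{linked} if $x \ne y$, $x' \ne y'$ and $d(x,y) = d(x',y') \ne \varnothing$. The second part of the next lemma is a form of Desargues' theorem.

\begin{lemma}\label{linked}
Let $(x,x'),(y,y'),(w_1,w_1'),(w_2,w_2') \in \Omega^2$, and suppose that each of the first two pairs is linked to each of the last two.
\begin{enumerate}
\item\label{l1} If $w_1 = w_2$ and $\{x,y,w_1\}$ has rank $3$, then $w_1' = w_2'$.
\item\label{l2} If $\{x,y,w_1,w_2\}$ is a basis, then $x' \ne y'$ and $d(x,y) = d(x',y')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d(x,w_i) = \{a_i\}$ and $d(y,w_i) = \{b_i\}$. In both cases $a_i \ne b_i$. In (\ref{l1}), both $w_1'$ and $w_2'$ lie on the two distinct lines $\cl(x',a_1)$ and $\cl(y',b_1)$, so they are equal.

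In (\ref{l2}), the fact that $a_i \ne b_i$ implies that $\{x',y',w_i'\}$ has rank $3$. The planes $Q_i = \cl(x,y,w_i)$ and $Q_i' = \cl(x',y',w_i')$ both meet $A$ in the line $L_i = \cl(a_i,b_i)$. Since $Q_i = \cl(L_i+x)$ and $Q_1 \ne Q_2$, we have $L_1 \ne L_2$, and so $Q_1' \ne Q_2'$. Thus $Q_1 \cap Q_2 = \cl(x,y)$ and $Q_1' \cap Q_2' = \cl(x',y')$. Intersecting with $A$ gives $d(x,y) = L_1 \cap L_2 = d(x',y')$.
\end{proof}

A \emph{dilatation} is an injection $\sigma$ from a subset of $\Omega$ to $\Omega$ such that $d(\sigma x,\sigma y) = d(x,y)$ for all distinct $x,y$ in its domain. Inverses and composites of dilatations, taken as partial maps, are dilatations.

\begin{lemma}\label{glue}
If two dilatations $\sigma$ and $\tau$ agree on a set $D$ with $|D| \ge 0.05\ell^3$, then $\sigma \cup \tau$ is a dilatation.
\end{lemma}
\begin{proof}
If $w$ is in both domains, then $D$ contains neighbours $x,y$ of $w$ such that $\{x,y,w\}$ has rank $3$. So $\sigma w = \tau w$ by Lemma~\ref{linked}(\ref{l1}). If $x$ and $y$ are distinct elements of the domains of $\sigma$ and $\tau$ respectively, then Lemmas~\ref{generic} and~\ref{linked}(\ref{l2}) give $\sigma x \ne \tau y$ and $d(\sigma x,\tau y) = d(x,y)$.
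\end{proof}

It follows that a dilatation defined on at least $0.05\ell^3$ elements extends to a unique maximal dilatation. Let $\Gamma$ be the set of maximal dilatations that are defined on all but at most $0.1\ell^3$ elements of $\Omega$.

\begin{lemma}\label{exist}
If $(x,x')$ and $(y,y')$ are linked, then some $\sigma \in \Gamma$ satisfies $\sigma x = x'$ and $\sigma y = y'$.
\end{lemma}
\begin{proof}
Let $d(x,y) = \{c\}$, and let $\Lambda$ be the set of pairs $(a,b) \in A^2$ for which $\{a,b,c\}$ is a triangle. Let $W$ be the set of common neighbours of $x$ and $y$ outside $\cl(x,y)$, and define $W'$ in the same way from $x'$ and $y'$. Then
\[|\Lambda| \le (|A|-1)(\ell-1) = \ell^3-\ell-(\ell-1)\Delta,\]
while $W$ and $W'$ each have at least $|\Omega|-2\ell\Delta-\ell$ elements.

Recording $d(x,w)$ and $d(y,w)$ for each $w \in W$ gives an injection $W \to \Lambda$, and we likewise have an injection $W' \to \Lambda$. Let $D$ be the set of $w \in W$ that have the same image as some $w' \in W'$, and set $\sigma w = w'$ for each such $w$. Also set $\sigma x = x'$ and $\sigma y = y'$. From $|D| \ge |W|+|W'|-|\Lambda|$ we get
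\[|\Omega|-|D| \le (\ell^3-|\Omega|) + (3\ell+1)\Delta + \ell \le 0.1\ell^3.\]
It remains to check that $\sigma$ is a dilatation, as its maximal extension is then in $\Gamma$.

For each $w \in D$, the pair $(w,\sigma w)$ is linked to $(x,x')$ and $(y,y')$ by construction. Let $v,w \in D$ be distinct. If $\{x,y,v,w\}$ is a basis, then $d(\sigma v,\sigma w) = d(v,w)$ by Lemma~\ref{linked}(\ref{l2}). Otherwise these four elements span a plane $Q$. Apply Lemma~\ref{generic} to $v$, $w$ and $D-Q$ to obtain $w_1$ and $w_2$. By the previous case, each $(w_i,\sigma w_i)$ is linked to both $(v,\sigma v)$ and $(w,\sigma w)$, so Lemma~\ref{linked}(\ref{l2}) again gives $d(\sigma v,\sigma w) = d(v,w)$.
\end{proof}

\begin{lemma}\label{group}
For all $\sigma,\tau \in \Gamma$, the composite $\sigma \circ \tau$ extends to a unique member $\sigma\tau$ of $\Gamma$. With this product $\Gamma$ is a group, in which only the identity fixes two elements of $\Omega$.
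\end{lemma}
\begin{proof}
Let $\rho$ be a dilatation defined on all but at most $0.2\ell^3$ elements of $\Omega$, and suppose that $\gamma \in \Gamma$ agrees with $\rho$ at two elements $x$ and $y$. By Lemma~\ref{linked}(\ref{l1}), they agree at each common neighbour of $x$ and $y$ that is outside $\cl(x,y)$ and in both domains. There are at least $(0.976-0.048-0.001-0.3)\ell^3$ of these. So $\gamma$ extends $\rho$, by Lemma~\ref{glue} and maximality.

Taking $\rho$ to be the identity proves the last assertion. Now let $\rho = \sigma \circ \tau$. Its domain contains two adjacent elements, so Lemma~\ref{exist} provides a suitable $\gamma$; this is the unique maximal extension of $\rho$. The product is associative, since both bracketings of a triple product are maximal extensions of the triple composite, which is defined on at least $0.6\ell^3$ elements. Finally, $\Gamma$ contains the identity and is closed under inverses.
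\end{proof}

\subsection{Translations}

We now enlarge $\Omega$, in the standard way, to a set on which $\Gamma$ acts. Declare $(\sigma,x)$ and $(\tau,y)$ in $\Gamma \times \Omega$ to be equivalent if $\tau^{-1}\sigma$ is defined at $x$ and maps it to $y$. This is an equivalence relation, because products extend composites. Let $\wh\Omega$ be the set of equivalence classes, with $\Gamma$ acting by left multiplication on the first coordinate, and identify each $x \in \Omega$ with the class of $(1,x)$. For $x \in \Omega$, the element $\sigma x$ of $\wh\Omega$ lies in $\Omega$ exactly when $x$ is in the domain of $\sigma$, and it then has its former meaning.

\begin{lemma}\label{action}
$\Gamma$ acts transitively on $\wh\Omega$, and $|\Omega| > \frac89|\wh\Omega|$. Every set of at most nine elements of $\wh\Omega$ is mapped into $\Omega$ by some member of $\Gamma$.
\end{lemma}
\begin{proof}
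For each $x \in \Omega$, the lines joining $x$ to its neighbours meet $A$ in at least $0.95\ell^2 > \frac12|A|$ points. So every pair $(x,x') \in \Omega^2$ is linked to some pair. By Lemma~\ref{exist}, the set $\Omega$ lies in one orbit, and this orbit is $\wh\Omega$ by construction.

By transitivity, the mean of $|\Omega \cap \sigma^{-1}\Omega|$ over $\sigma \in \Gamma$ is $|\Omega|^2/|\wh\Omega|$. Each term is at least $|\Omega|-0.1\ell^3 > \frac89|\Omega|$, giving the inequality. Hence any given element is mapped outside $\Omega$ by fewer than $\frac19|\Gamma|$ members of $\Gamma$, and the last statement follows.
\end{proof}

By Lemmas~\ref{group} and~\ref{action}, only the identity fixes two elements of $\wh\Omega$. For distinct $x,y \in \wh\Omega$, let $d(x,y) = d(\sigma x,\sigma y)$, where $\sigma \in \Gamma$ maps $x$ and $y$ into $\Omega$. This does not depend on $\sigma$. It extends $d$, and with it adjacency, to $\wh\Omega$ in a $\Gamma$-invariant way.

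For $a \in A$, write $x \equiv_a y$ if $x = y$ or $d(x,y) = \{a\}$. Mapping three elements into $\Omega$ shows that this is an equivalence relation, and we call its classes \emph{$a$-classes}. They are permuted transitively by $\Gamma$, and their nonempty intersections with $\Omega$ are the fibres over $\{a\}$ in $\Omega$. There are at most $\ell^2$ such fibres, each with at most $\ell$ elements. So the size $m$ of an $a$-class satisfies
\begin{equation}\label{msize}
0.976\ell \le m \le \tfrac98\ell.
\end{equation}
By Lemmas~\ref{exist} and~\ref{action}, the group $\Gamma$ acts transitively, and hence regularly, on the ordered pairs $(x,y)$ with $d(x,y) = \{a\}$. Thus the stabiliser $\Gamma_x$ acts regularly on the other elements of the $a$-class of $x$. In particular, $m = |\Gamma_x|+1$ does not depend on $a$.

Let $T_a$ be the normal subgroup of $\Gamma$ consisting of the elements that map every $a$-class to itself.

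\begin{lemma}\label{nontrivial}
For each $a \in A$, the group $T_a$ is nontrivial.
\end{lemma}
\begin{proof}
There are more than $\ell^5$ ordered pairs $(x,y)$ of adjacent elements of $\Omega$ with $d(x,y) \ne \{a\}$. For each, record $\cl(a,x)$, $\cl(a,y)$ and $d(x,y)$. There are at most $\ell^2$ possibilities for each of the two lines, and then at most $\ell$ for $d(x,y)$, which lies in the plane that they span. So two of the pairs have the same record. By Lemma~\ref{exist}, there is a nonidentity $\sigma \in \Gamma$ for which the set
\[Y = \{w \in \wh\Omega\colon \sigma w \equiv_a w\}\]
contains elements $x_0,y_0 \in \Omega$ with $x_0 \not\equiv_a y_0$. We show that $Y = \wh\Omega$.

\begin{claim}
Let $x,y \in Y$ and $w \in \wh\Omega$. If $d(x,w) = \{b\}$ and $d(y,w) = \{c\}$, where $\{a,b,c\}$ spans $A$, then $w \in Y$.
\end{claim}
\begin{proof}[Proof of claim:]
We have $w \equiv_b x \equiv_a \sigma x \equiv_b \sigma w$ and $w \equiv_c y \equiv_a \sigma y \equiv_c \sigma w$. Let $\tau \in \Gamma$ map all of these elements into $\Omega$. Then $\tau\sigma w$ lies in the distinct planes $\cl(a,b,\tau w)$ and $\cl(a,c,\tau w)$, and so on the line $\cl(a,\tau w)$. Hence $\sigma w \equiv_a w$.
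\end{proof}

By the claim, $Y$ contains every common neighbour of $x_0$ and $y_0$ in $\Omega - \cl(a,x_0,y_0)$, so $|Y| \ge 0.9\ell^3$. Now let $w \in \wh\Omega$ be arbitrary. It has at least $0.95\ell^3$ neighbours, and $|\wh\Omega| \le \frac98\ell^3$, so at least $0.7\ell^3$ of them are in $Y$. This exceeds $(\ell+1)m$, so no line of $M|A$ contains $d(x,w)$ for all such neighbours $x$. We can therefore choose two of them to satisfy the claim, and $w \in Y$.
\end{proof}

\begin{lemma}\label{translations}
The integer $m$ is a prime power, and each $T_a$ acts regularly on each $a$-class. The groups $T_a$ generate an abelian group $T$ of order $m^3$ that acts regularly on $\wh\Omega$.
\end{lemma}
\begin{proof}
The setwise stabiliser of an $a$-class acts faithfully and $2$-transitively on that class, so its nontrivial normal subgroup $T_a$ acts transitively there. If $b \ne a$, then an $a$-class and a $b$-class share at most one element. So the normal subgroups $T_a$ and $T_b$ intersect trivially, and therefore commute elementwise. A member of $T_a$ that fixes $x$ must then fix every element of the $b$-class of $x$, and so is the identity. Thus $T_a$ acts regularly on each $a$-class, and $|T_a| = m$.

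It follows that $\Gamma_x$ acts transitively by conjugation on the nonidentity elements of $T_a$. These elements therefore all have the same prime order $p$. As a nontrivial $p$-group has nontrivial centre, they are all central. So $m$ is a power of $p$, and $T$ is an abelian $p$-group.

The $T$-orbit of any element contains all its neighbours, and so contains more than half of $\wh\Omega$. Hence $T$ is transitive and, being abelian, is regular. Now $0.976\ell^3 \le |T| \le \frac98\ell^3$, so (\ref{msize}) gives $\frac12 < |T|/m^3 < 2$. This ratio is an integer power of $p$, so it is $1$.
\end{proof}

We can now finish the proof.

\begin{proof}[Proof of Theorem~\ref{rankfour}]
Identify $\wh\Omega$ with $T$, written additively, so that the $a$-classes are the cosets of $T_a$. The subgroups $T_a$ have pairwise trivial intersections, so $|A|(m-1) \le m^3-1$. Therefore
\[|M| = |A|+|\Omega| \le \theta_3(m)+m^3 = \theta_4(m).\]

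Suppose that equality holds. Then $\Omega = T$ and the subgroups $T_a$ cover $T$, so every line not contained in $A$ consists of some $a \in A$ together with an $a$-class, and has $m+1$ points. If $L = \cl(a,b)$ is a line in $A$ and $x \in \Omega$, then the plane $\cl(L+x)$ contains the $m^2$ elements of $x+T_a+T_b$. All of these are on lines joining $x$ to $L$, so $1+|L|(m-1) \ge m^2$ and $|L| \ge m+1$. Lemma~\ref{recognise} now gives $M \cong \PG(3,m)$.

It remains to prove that $m \le \ell$; suppose otherwise. Fix $a \in A$ and let $t = \lceil m/2 \rceil$. The point $a$ is on at least $(|A|-1)/\ell \ge t$ lines of $M|A$. Let $L_i = \cl(a,b_i)$, for $1 \le i \le t$, be distinct such lines, and let $H_i = T_a+T_{b_i}$. For $i \ne j$ the sum $T_a+T_{b_i}+T_{b_j}$ is direct. Indeed, a nontrivial relation would give three elements of $\wh\Omega$ on whose pairs $d$ takes the values $\{a\}$, $\{b_i\}$ and $\{b_j\}$. When mapped into $\Omega$, these three elements would span $A$ and hence all of $M$. So each coset of $H_i$ meets each coset of $H_j$ in exactly $m$ elements.

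Call a coset of $H_i$ \emph{heavy} if it contains a $b_i$-class having more than $\ell/2$ elements in $\Omega$. These elements lie in a single fibre over $L_i$. They also lie in distinct fibres over $\{a\}$, each of which is contained in the coset. A fibre over $L_i$ contains at most $\ell$ fibres over $\{a\}$, so different heavy cosets give different fibres over $L_i$. There are at most $\ell$ fibres over $L_i$ in $\Omega$, whereas $H_i$ has $m > \ell$ cosets. So some coset $C_i$ of $H_i$ is not heavy, and $|C_i-\Omega| \ge \frac12m^2$. Therefore
\[|\wh\Omega-\Omega| \ge \tfrac12tm^2 - \tbinom{t}{2}m = \tfrac12tm(m-t+1) \ge \tfrac18m^3,\]
contradicting Lemma~\ref{action}.
\end{proof}

\section{The Main Result}

The matroid $\PG(n-1,q)$ is in $\cU(\ell)$ whenever $q \le \ell$, and $\cU(\ell)$ is closed under adding coloops. So Theorem~\ref{main} is equivalent to the following.

\begin{theorem}
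Let $\ell \ge 2$ be an integer, let $q$ be the largest prime power with $q \le \ell$, and let $M \in \cU(\ell)$ be a simple rank-$n$ matroid with $|M| \ge \theta_n(q)$. If $n \ge 5$, or if $n = 4$ and $\ell \ge 3300$, then $M \cong \PG(n-1,q)$.
\end{theorem}
\begin{proof}
If $n = 4$, then $|M| > 0.977\ell^3$ by Lemma~\ref{primes}(\ref{p3}). Theorem~\ref{rankfour} gives a prime power $m \le q$ with $\theta_4(q) \le |M| \le \theta_4(m)$. So $m = q$ and $M \cong \PG(3,q)$.

Now let $n \ge 5$ and argue by induction on $n$. By Theorem~\ref{six} and Lemma~\ref{rankfive}, we may assume either that $\ell = q$, or that $\ell \ge 10$ and $n \ge 6$. In both cases, every rank-$(n-1)$ minor of $M$ has at most $\theta_{n-1}(q)$ points, by Theorem~\ref{kung} or by induction. So every cocircuit of $M$ has at least $q^{n-1}$ elements. Every line of $M$ has at most $q+1$ points; this is immediate in the first case and follows from Lemma~\ref{nolong} in the second. For each $e \in E(M)$ we therefore have
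\[\theta_n(q) \le |M| \le 1+q\,\elem(M \con e) \le 1+q\,\theta_{n-1}(q) = \theta_n(q).\]
Equality holds throughout, so every line through $e$ has exactly $q+1$ points. The theorem follows from Lemma~\ref{recognise}.
\end{proof}

We close by noting why neither argument settles Conjecture~\ref{remaining}. The proof of Lemma~\ref{complete} compares ideal points using two different fibres over a plane, and in rank four there is only one. The construction of dilatations needs just one fibre, but it requires $M$ to have nearly all of the $\theta_4(\ell)$ points allowed by Theorem~\ref{kung}. For $\ell = 22$, one would have to treat matroids with only $\theta_4(19)+1 < 0.65\,\theta_4(22)$ points.

\end{document}
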